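\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\BZ}^{\times}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\bt}{\boxtimes}
\newcommand{\sg}{\operatorname{sg}}
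\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Vs}{\operatorname{Vec}}
\newcommand{\Sem}{\mathbf{Sem}}
\newcommand{\Wm}{\WW_{\mathrm{mod}}}
\newcommand{\Wpu}{\WW_{\mathrm{pu}}}
\newcommand{\Wpt}{\WW_{\mathrm{pt}}}

\title{The image of the Witt signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The signature of a modular category records the signs of the Galois conjugates of the square root of its dimension. We determine which signatures occur. Every locally constant sign function on the Galois group of the maximal real abelian extension of $\BQ$ that is trivial at the identity is the signature of a product of categories $\fsl(N)_k$, and the central charge can be prescribed at the same time. This gives the complete list of higher central charges of pseudounitary modular categories, and shows that all of them are attained by Chern--Simons theories. For the signature formed from the global dimension, every such function is attained by a Witt class of order at most $2$. We also find a unitary Witt class of order $2$ with trivial higher central charges that lies outside the subgroup generated by the pointed and Ising classes.
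\end{abstract}

\maketitle

\section{Introduction}

The Witt group $\WW$ of \cite{DMNO} is the quotient of the monoid of non-degenerate braided fusion categories by the Drinfeld centers. In the study of topological phases, the Witt class of a modular category is the obstruction to a gapped boundary. Few invariants of this class can be computed from the modular data. The classical one is the central charge. The higher central charges of Ng, Schopieray and Wang \cite{NSW} refine it, and they were interpreted as obstructions to gapped boundaries in \cite{KKOSS}.

Ng, Rowell, Wang and Zhang \cite{NRWZ} showed that the additional information in the higher central charges is a single function on the Galois group. This is the \emph{signature} $\e_\CC$, which records the signs of the conjugates of $\sqrt{\FPdim(\CC)}$. They also defined a companion $\e'_\CC$ using $\sqrt{\dim(\CC)}$, and they used the signature to prove that the $2$-torsion of the super-Witt group has infinite rank. Rowell, Ruan and Wang \cite{RRW} found infinitely many independent square roots of $[\Vs]$ among the classes coming from $\fso(2r)_{2r}$. Both papers write the square root of the dimension as a product of sines, which turns the signature into the parity of a sum of floor functions. They then evaluate this sum at selected Galois elements, for parameters built from primes in suitable progressions.

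These results show that the image of the signature is infinite, but they do not say what it is. In particular they leave open which higher central charges a modular category can have. This matters for the question whether the unitary Witt group is generated by the quantum group categories $\fg_k$ (see \cite[Rmk.~6.6]{DMNO}): a unitary category with a signature not shared by any product of the $\fg_k$ would be a counterexample. It is also not a formal question, since class groups prevent some sign patterns from occurring in a fixed number field (Remark \ref{rmk:29}).

In this article we determine the image. The signatures of a modular category lie in the group $\Sigma$ of sign functions that factor through a real abelian number field and are trivial at the identity. We prove that there is no other restriction. Every element of $\Sigma$, together with any central charge, is attained by a product of categories $\fsl(N)_k$ (Theorem \ref{thm:unitary}). Hence every pseudounitary modular category has the same higher central charges as such a product. Moreover, every element of $\Sigma$ is the value of $\e'$ on a square root of $[\Vs]$ (Theorem \ref{thm:torsion}). It follows that $(\e,\e')$ takes all values in $\Sigma\times\Sigma$, and that $\e'$ splits off an elementary abelian $2$-group as a direct factor of the group of modular Witt classes. As far as we know these are the first results that identify the image of either signature.

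We start from the floor sums of \cite{NRWZ,RRW}. Instead of evaluating them, we regard each as an element of a group algebra and let the power of $2$ in the shifted level grow. The resulting sequence is, for type $A$, the Bernoulli measure of Mazur reduced modulo $2$ (see \cite[Ch.~12]{Was}). For type $B$ it turns out to be the autocorrelation of that measure. The non-vanishing that we need is a form of the theorem of Ferrero and Washington \cite{FW} at the prime $2$ (see also \cite{Sin}), and we include a short direct proof. Signatures of cyclotomic units in towers of odd prime power conductor were studied by Dummit, Dummit and Kisilevsky \cite{DDK}, who showed that the deficiency of the signature rank stays bounded there. Our results have two limits. They do not decide the generation question above, but only show that higher central charges cannot refute it. Also, the square roots of $[\Vs]$ that we use are not unitary, and we do not determine the signatures of the unitary torsion classes.

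The article is organized as follows. Section \ref{sec:prelim} fixes notation, and Section \ref{sec:data} computes the signatures that we use in types $A$ and $B$. Section \ref{sec:tower} contains the arithmetic, and Section \ref{sec:image} deduces the main theorems. Section \ref{sec:kernel} concerns the kernel: we use the completely anisotropic category found in \cite{RRW} to show that higher central charges do not detect all unitary torsion classes, even modulo the pointed and Ising classes.

\section{Preliminaries and Notation}\label{sec:prelim}

We refer to \cite{BK,ENO,DMNO} for the general theory. All categories are over the complex numbers, and all square roots of positive numbers are taken positive.

\subsection{The Witt group}
We write $[\CC]\in\WW$ for the class of a non-degenerate braided fusion category $\CC$. The classes containing a modular, a pseudounitary, or a pointed category form subgroups $\Wm\supset\Wpu\supset\Wpt$. The Galois group $\Gal(\bar\BQ/\BQ)$ acts on $\WW$ by automorphisms $[\CC]\mapsto[\CC^\tau]$, where $\CC^\tau$ is obtained by applying $\tau$ to the structure constants. We have $\dim(\CC^\tau)=\tau(\dim(\CC))$ and $\FPdim(\CC^\tau)=\FPdim(\CC)$.

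\subsection{Signatures}
We identify $\Gal(\BQ^{\mathrm{ab}}/\BQ)$ with $\Zh$, so that $\sigma_t$ raises every root of unity to the power $t$. Signs will be written additively. Let $\FF$ be the $\BF_2$-vector space of locally constant functions $f:\Zh\to\BF_2$ with $f(-t)=f(t)$, and put
\[
\Sigma=\{f\in\FF : f(1)=0\}.
\]
A function has \emph{level} $n$ if it depends only on $t$ modulo $n$. The \emph{translates} of $f$ are the functions $t\mapsto f(ut)$ with $u\in\Zh$.

For a nonzero real $\alpha\in\BQ^{\mathrm{ab}}$, define $\sg(\alpha)\in\FF$ by requiring that $\sigma_t(\alpha)$ have sign $(-1)^{\sg(\alpha)(t)}$. The map $\sg$ sends products to sums, and it kills squares of real numbers in $\BQ^{\mathrm{ab}}$ and positive rationals. For $r\in\BQ\setminus\BZ$ we have $\sigma_t(2\sin\pi r)=(-1)^{(t-1)/2}\,2\sin\pi tr$, and therefore
\begin{equation}\label{eq:sin}
\sg(2\sin\pi r)(t)=\lfloor tr\rfloor+\frac{t-1}{2}\pmod 2 .
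\end{equation}
Here and below, $t$ is replaced by an integer congruent to it modulo a sufficiently divisible number.

Let $\CC$ be modular. Its first Gauss sum is a cyclotomic number, equal to $\sqrt{\dim(\CC)}$ times a root of unity \cite[Sec.~3.1]{BK}. The character $\FPdim$ is given by a column of the $S$-matrix, so $\FPdim(\CC)=\dim(\CC)/d_X^2$ for some simple object $X$. Thus both square roots are real cyclotomic numbers, and we may define
\[
\e_\CC=\sg\bigl(\sqrt{\FPdim(\CC)}\bigr)\in\Sigma,\qquad \e'_\CC=\sg\bigl(\sqrt{\dim(\CC)}\bigr)\in\Sigma .
\]
For a Drinfeld center $\ZZ(\CA)$ the square roots are $\FPdim(\CA)$ and $\dim(\CA)$, which are totally positive. Hence $\e$ and $\e'$ are homomorphisms $\Wm\to\Sigma$ \cite[Sec.~3]{NRWZ}. They agree on $\Wpu$. If $\tau$ restricts to $\sigma_u$, then $\sqrt{\dim(\CC^\tau)}=\pm\tau(\sqrt{\dim(\CC)})$, so
\begin{equation}\label{eq:conj}
\e_{\CC^\tau}=\e_\CC,\qquad \e'_{\CC^\tau}(t)=\e'_\CC(ut)+\e'_\CC(u).
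\end{equation}

\subsection{Higher central charges}
Let $\CC$ be a pseudounitary modular category with positive dimensions. For $n$ prime to the order of the $T$-matrix, the higher central charge $\xi_n(\CC)$ is the phase of $\sum_X d_X^2\theta_X^n$. It depends only on $n$ modulo that order, so we obtain a function $t\mapsto\xi_t(\CC)$ on $\Zh$. The number $\xi_1(\CC)$ is a root of unity and is multiplicative under Deligne products. In our notation, the formula for the higher central charges in \cite{NSW,NRWZ} reads
\begin{equation}\label{eq:hcc}
\xi_t(\CC)=(-1)^{\e_\CC(t^{-1})}\,\gamma^{\,t+2t^{-1}},\qquad\text{where }\gamma^3=\xi_1(\CC).
\end{equation}
Thus the higher central charges carry the same information as the pair $(\xi_1(\CC),\e_\CC)$.

\section{Categorical data of $\fsl(N)_k$ and $\fso(2b+1)_{2b+1}$}\label{sec:data}

Let $\fg_k$ be the unitary modular category of a simple Lie algebra $\fg$ at level $k$, and put $n=k+h^\vee$. Normalize the inner product so that long roots have squared length $2$, and let $P$ and $Q^\vee$ be the weight and coroot lattices. By \cite[Thm.~3.3.20]{BK},
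\begin{equation}\label{eq:dim}
\sqrt{\dim(\fg_k)}=|P/nQ^\vee|^{1/2}\prod_{\alpha>0}\Bigl(2\sin\frac{\pi(\alpha|\rho)}{n}\Bigr)^{-1},
\qquad
\xi_1(\fg_k)=\exp\Bigl(\frac{2\pi i}{8}\cdot\frac{k\dim\fg}{n}\Bigr).
\end{equation}

\subsection{Type $A$}
By a \emph{type $A$ product} we mean a finite Deligne product of categories $\fsl(N)_k$ with $N\ge2$ and $k\ge1$.

\begin{lem}\label{lem:A}
For every rational $r$ with $0<r<1$, the function $\sg(2\sin\pi r)$ is the signature of a type $A$ product.
\end{lem}

\begin{proof}
The signatures of type $A$ products form a subspace $\Sigma_A$ of $\Sigma$. Since $\fsl(N)_1$ has dimension $N$, this subspace contains $\sg(\sqrt N)$ for every $N\geq 1$. Write $r=j/n$ with $1\le j\le n-2$, doubling $j$ and $n$ if necessary. For $0\le N\le n-1$ put
\[
\Pi_N=\prod_{1\le i<N}\Bigl(2\sin\frac{\pi i}{n}\Bigr)^{N-i},
\]
so that $\Pi_0=\Pi_1=1$. For $N\ge2$, formula \eqref{eq:dim} gives $\sqrt{\dim(\fsl(N)_{n-N})}=\sqrt{Nn^{N-1}}/\Pi_N$. Hence $\sg(\Pi_N)\in\Sigma_A$ for all $N$ in this range. Finally $2\sin(\pi j/n)=\Pi_{j+1}\Pi_{j-1}/\Pi_j^2$.
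\end{proof}

\begin{lem}\label{lem:xi}
Every root of unity is the central charge $\xi_1$ of a type $A$ product.
\end{lem}

\begin{proof}
These central charges form a multiplicatively closed set of roots of unity, hence a group. For $\fsl(2)_1$ the number $k\dim\fg/n$ equals $1$, and for $\fsl(2)_{6v-2}$ it equals $3-1/v$. So the group contains $\exp(2\pi i/8v)$ for every $v\ge1$.
\end{proof}

\subsection{Type $B$}
Let $\BB_b=\fso(2b+1)_{2b+1}$, so that $n=4b$. The conformal embedding $\fso(N)_N\times\fso(N)_N\subset\fso(N^2)_1$ gives
\begin{equation}\label{eq:square}
[\BB_b]^2=[\II_b],
\end{equation}
where $\II_b=\fso((2b+1)^2)_1$ is an Ising category \cite[Sec.~6]{DMNO}. The signature of $\BB_b$ was studied in \cite{NRWZ,RRW}. For even $b$ it reduces to a single floor sum.

\begin{lem}\label{lem:B}
Let $b$ be even and $n=4b$. Then $\e'_{\BB_b}=F_n$, where
\[
F_n(t)=\sum_{\substack{0<a<n\\ a\equiv1\ (\mathrm{mod}\ 4)}}\Bigl\lfloor\frac{ta}{2n}\Bigr\rfloor\pmod 2 .
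\]
\end{lem}

\begin{proof}
Put $s(x)=2\sin(\pi x/n)$, and write $\alpha\sim\beta$ if $\sg(\alpha)=\sg(\beta)$. We have $|P/nQ^\vee|=4n^b$, which is a square. The coordinates of $\rho$ are the numbers $a/2$ with $a$ odd and $0<a<2b$, and these are the values of $(\alpha|\rho)$ on the short positive roots. For $1\le j\le 2b-2$, there are $b-\lceil j/2\rceil$ long positive roots with $(\alpha|\rho)=j$. This number is odd exactly when $j\equiv1,2\pmod4$. By \eqref{eq:dim},
\begin{equation}\label{eq:three}
\sqrt{\dim(\BB_b)}\sim
\prod_{\substack{0<a<2b\\ a\ \mathrm{odd}}}s(a/2)\cdot
\prod_{\substack{0<j<2b\\ j\equiv1\ (4)}}s(j)\cdot
\prod_{\substack{0<j<2b\\ j\equiv2\ (4)}}s(j).
\end{equation}
We use the identity $\prod_{i=1}^{v}2\sin\frac{(2i-1)\pi}{4v}=\sqrt2$. With $v=b/2$ it shows that the third product is $\sqrt2$.

Since $s(j)=s(j/2)\,s((4b-j)/2)$, the second product is the product of $s(a/2)$ over two sets of $a$: those with $a\equiv1\pmod4$ and $0<a<2b$, and those with $a\equiv3\pmod4$ and $2b<a<4b$. The first set also occurs in the first product of \eqref{eq:three}, so it contributes a square. Therefore
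\[
\sqrt{\dim(\BB_b)}\sim\sqrt2\prod_{\substack{0<a<4b\\ a\equiv3\ (4)}}s(a/2)\sim\prod_{\substack{0<a<4b\\ a\equiv1\ (4)}}s(a/2),
\]
where the last step is the same identity with $v=2b$. Now apply \eqref{eq:sin}. There are $b$ factors and $b$ is even, so the terms $(t-1)/2$ cancel.
\end{proof}

\section{Sign functions in the $2$-power tower}\label{sec:tower}

\subsection{A spanning criterion}
Let $\BF$ be an algebraic closure of $\BF_2$, and fix an odd integer $m\ge1$. For $j\ge2$ and $n=2^jm$, put
\[
H_j=\{t\in(\BZ/n\BZ)^\times : t\equiv1\ (\mathrm{mod}\ 4)\}=\Delta\times\Gamma_j .
\]
Here $\Delta=(\BZ/m\BZ)^\times$, and $\Gamma_j\subset(\BZ/2^j\BZ)^\times$ is the cyclic group of order $2^{j-2}$ generated by $5$. An even function of level $n$ is determined by its restriction to $H_j$, which is arbitrary. We identify such a function $f\in\FF\otimes\BF$ with the element $\sum_tf(t)[t]$ of
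\[
\BF[H_j]=\BF[\Delta][T]/(T^{2^{j-2}}),\qquad T=[5]-1,\quad 5\in\Gamma_j .
\]
We will use three features of this identification.
\begin{itemize}
\item The span of the translates of $f$ is the ideal generated by $f$.
\item The projection $\BF[H_{j+1}]\to\BF[H_j]$ sends $f$ to the function $t\mapsto f(t)+f(t+n)$.
\item If $f$ has level $2^im$ with $2\le i\le j$, then it is invariant under the kernel of $H_j\to H_i$. As an element of $\BF[H_j]$ it is therefore a multiple of the sum of that kernel, which is $T^{2^{j-2}-2^{i-2}}$.
\end{itemize}

Let $\Lambda_m=\varprojlim_j\BF[H_j]=\BF[\Delta][[T]]$. For $\mu\in\Lambda_m$ we write $\mu_j$ for its image in $\BF[H_j]$. Applying a character $\chi:\Delta\to\BF^\times$ to the coefficients of $\mu$ gives a power series $\mu^\chi\in\BF[[T]]$.

For a prime $\ell$ dividing $m$, let $K_\ell\subset\Delta$ be the kernel of reduction modulo $m/\ell$. Its order is $\ell$ if $\ell^2\mid m$, and $\ell-1$ otherwise. Call $\chi$ \emph{reduced} if it is nontrivial on $K_\ell$ whenever $\ell^2\mid m$. Since $\ell-1$ is even, a reduced character satisfies
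\begin{equation}\label{eq:reduced}
\sum_{u\in K_\ell}\chi(u)=0\ \text{ in }\BF\qquad\text{for every prime }\ell\mid m .
\end{equation}

\begin{lem}\label{lem:span}
Let $V\subset\FF$ be a subspace stable under translation. Suppose that for every odd $m$ there is $\mu\in\Lambda_m$ such that $\mu_j\in V\otimes\BF$ for all large $j$, and $\mu^\chi\ne0$ for all reduced $\chi$. Then $V=\FF$.
\end{lem}

\begin{proof}
It suffices to show, by induction on $m$, that $V\otimes\BF$ contains every $f\in\FF\otimes\BF$ of level $2^im$ with $i\ge2$. Write $\Delta=\Delta'\times\Delta''$, where $\Delta'$ has odd order and $\Delta''$ has order $q$, a power of $2$. Every character $\chi:\Delta\to\BF^\times$ is trivial on $\Delta''$. Let $e_\chi\in\BF[\Delta']$ be the corresponding idempotent. Since $f=\sum_\chi e_\chi f$, we may treat each $e_\chi f$ separately.

Suppose first that $\chi$ is not reduced. Then $\chi$ is trivial on some $K_\ell$ with $\ell^2\mid m$, and $K_\ell\subset\Delta'$. So $e_\chi f$ has level $2^im/\ell$, and the induction hypothesis applies.

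Now let $\chi$ be reduced. In $e_\chi\Lambda_m\cong\BF[\Delta''][[T]]$ we have $e_\chi\mu=\mu^\chi+x$, where $x$ is a combination of the elements $[g]-1$, $g\in\Delta''$, with coefficients in $\BF[[T]]$. The ring is commutative of characteristic $2$, so $x^q=0$ and $(e_\chi\mu)^q=(\mu^\chi)^q$. By hypothesis $\mu^\chi$ is a unit times $T^\lambda$ for some $\lambda\ge0$. Thus
\[
e_\chi T^{\lambda q}\in\mu\Lambda_m .
\]
Choose $j$ so large that $\mu_j\in V\otimes\BF$ and $2^{j-2}-2^{i-2}\ge\lambda q$. In $\BF[H_j]$ the function $e_\chi f$ is then a multiple of $e_\chi T^{\lambda q}$, hence of $\mu_j$. So it lies in the span of the translates of $\mu_j$.
\end{proof}

\subsection{Quotients of sines}
From now on put $c=8m+1$. For $n=2^jm$ with $j\geq2$ and $a\in\BZ$, define
\[
E_n(a)=\Bigl\lfloor\frac{ca}{n}\Bigr\rfloor+\Bigl\lfloor\frac an\Bigr\rfloor\pmod2 .
\]
This depends only on $a$ modulo $n$, because $c$ is odd. The identity $\lfloor x\rfloor+\lfloor x+\frac12\rfloor=\lfloor2x\rfloor$ and the congruence $c\equiv1\pmod4$ give the distribution relation
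\begin{equation}\label{eq:dist}
E_{2n}(a)+E_{2n}(a+n)=E_n(a).
\end{equation}
Hence the elements $\beta_j=\sum_{t\in H_j}E_n(t)[t]$ define an element $\beta\in\Lambda_m$. By \eqref{eq:sin}, $\beta_j$ is the signature of a cyclotomic unit:
\begin{equation}\label{eq:unit}
\beta_j=\sg\Bigl(\frac{\sin(\pi c/n)}{\sin(\pi/n)}\Bigr).
\end{equation}

\begin{lem}\label{lem:FW}
For every character $\chi:\Delta\to\BF^\times$ we have $\beta^\chi\ne0$.
\end{lem}

\begin{proof}
Choose $j$ with $2^j>4cm$, and put $n=2^jm$. Extend $\chi$ by zero to a function on $\BZ/m\BZ$. For $t\equiv1\pmod4$, the coefficient in $\beta_j^\chi$ of the class of $t$ in $\Gamma_j$ is
\[
h(t)=\sum_{k=0}^{m-1}\chi(t+2^jk)\,E_n(t+2^jk).
\]
Since $n/c$ is not an integer, there is $t_0\equiv1\pmod{4m}$ with $t_0<n/c<t_0+4m$. The interval
\[
J=\Bigl(\frac{ct_0}{n},\ \frac{c(t_0+4m)}{n}\Bigr]
\]
contains $1$ and has length $4c/2^j<1/m$. So $1$ is its only point in $\frac1m\BZ$.

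For $t=t_0+2^jk$, the sum $E_n(t+4m)+E_n(t)$ is the parity of
\[
\bigl|\BZ\cap(J+ck/m)\bigr|+\bigl|\BZ\cap c^{-1}(J+ck/m)\bigr| .
\]
If $0<k<m$, then $ck/m\notin\BZ$, so $J+ck/m$ contains no integer and both terms vanish. If $k=0$, the first term is $1$ and the second is $0$, since $c>1$. As $\chi$ has period $m$, we conclude that $h(t_0+4m)+h(t_0)=\chi(t_0)=1$. Hence $\beta_j^\chi\ne0$.
\end{proof}

\begin{prop}\label{prop:sines}
The constant function $1$ and the functions $\sg(2\sin\pi r)$, for rational $r$ with $0<r<1$, span $\FF$.
\end{prop}

\begin{proof}
Their span $V$ contains $\sg(\pm2\sin\pi r)$ for all $r\in\BQ\setminus\BZ$. This set of numbers is Galois stable, so $V$ is stable under translation. By \eqref{eq:unit} it contains every $\beta_j$. Now apply Lemmas \ref{lem:span} and \ref{lem:FW}.
\end{proof}

\subsection{The floor sums of type $B$}
For $n=2^jm$, let $A_n$ be the set of all classes $a\in\BZ/n\BZ$ with $a\equiv1\pmod4$, whether or not they are units. Define
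\[
G_n(t)=\sum_{a\in A_n}E_n(a)\,E_n(ta).
\]
The function $F_n$ of Lemma \ref{lem:B} has level $4n$, and $c$ is a unit modulo $4n$.

\begin{lem}\label{lem:G}
For $j\ge3$ we have $F_n(ct)+F_n(c^{-1}t)=G_n(t)$.
\end{lem}

\begin{proof}
Modulo $2$, the function $1+\lfloor a/n\rfloor$ on $\BZ/2n\BZ$ is the indicator of the range $0\le a<n$. Hence
\[
F_n(t)+F_n(ct)=\sum_{\substack{0<a<n\\ a\equiv1\ (4)}}E_{2n}(ta)=\sum_{a\in A_{2n}}\Bigl(1+\Bigl\lfloor\frac an\Bigr\rfloor\Bigr)E_{2n}(ta).
\]
Replace $t$ by $c^{-1}t$, and substitute $ca$ for $a$, which permutes $A_{2n}$. This gives
\[
F_n(c^{-1}t)+F_n(t)=\sum_{a\in A_{2n}}\Bigl(1+\Bigl\lfloor\frac{ca}n\Bigr\rfloor\Bigr)E_{2n}(ta).
\]
The two right-hand sides add up to $\sum_{a\in A_{2n}}E_n(a)E_{2n}(ta)$. Group the terms $a$ and $a+n$. Since $t$ is odd, \eqref{eq:dist} turns the sum into $G_n(t)$.
\end{proof}

\begin{prop}\label{prop:G}
The translates of the functions $G_n$, for all $n$ divisible by $8$, span $\FF$.
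\end{prop}

\begin{proof}
By Lemma \ref{lem:G} these functions lie in $\FF$. Fix $m$. Every $a\in A_{2n}$ is odd, so two applications of \eqref{eq:dist} give
\[
G_{2n}(t)+G_{2n}(t+n)=\sum_{a\in A_{2n}}E_{2n}(a)E_n(ta)=G_n(t).
\]
Thus the restrictions of the functions $G_{2^jm}$ to $H_j$ define an element $\eta\in\Lambda_m$. By Lemma \ref{lem:span}, it suffices to show that $\eta^\chi\ne0$ for reduced $\chi$.

Let $*$ be the automorphism of $\Lambda_m$ induced by inversion in the groups $H_j$. The terms of $G_n$ with $a$ prime to $m$ contribute to $\eta_j$ the element
\[
\sum_{a,t\in H_j}E_n(a)E_n(ta)[t]=\beta_j\beta_j^* .
\]
Any other $a$ is divisible by a prime $\ell\mid m$. Then $ua\equiv a\pmod n$ for $u\in K_\ell$, so the function $t\mapsto E_n(a)E_n(ta)$ is invariant under $K_\ell$. It is therefore a multiple of $\sum_{u\in K_\ell}[u]$, and $\chi$ kills it by \eqref{eq:reduced}. We obtain
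\[
\eta^\chi=\beta^\chi\cdot\bigl(\beta^{\chi^{-1}}\bigr)^* .
\]
Both factors are nonzero by Lemma \ref{lem:FW}, and $\BF[[T]]$ is a domain.
\end{proof}

\section{The image of the signature}\label{sec:image}

\subsection{Unitary classes}

\begin{thm}\label{thm:unitary}
For every $f\in\Sigma$ and every root of unity $\xi$, there is a type $A$ product $\DD$ with $\e_\DD=\e'_\DD=f$ and $\xi_1(\DD)=\xi$. In particular, each of $\e$ and $\e'$ maps $\Wm$ onto $\Sigma$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:sines}, $f$ is a constant plus a finite sum of functions $\sg(2\sin\pi r)$ with $0<r<1$. Evaluating at $t=1$ shows that the constant is $0$. Lemma \ref{lem:A} then gives a type $A$ product $\DD_1$ with signature $f$. By Lemma \ref{lem:xi}, there is a type $A$ product $\DD_2$ with $\xi_1(\DD_2)^2=\xi/\xi_1(\DD_1)$. Take $\DD=\DD_1\bt\DD_2\bt\DD_2$.
\end{proof}

Together with \eqref{eq:hcc}, this lists all possible higher central charges.

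\begin{cor}
A function on $\Zh$ is the family of higher central charges of a pseudounitary modular category if and only if it has the form
\[
t\longmapsto(-1)^{f(t^{-1})}\gamma^{\,t+2t^{-1}}
\]
with $f\in\Sigma$ and $\gamma$ a root of unity. Every such function comes from a type $A$ product. Consequently, for every pseudounitary modular category $\CC$ there is a type $A$ product $\DD$ such that all higher central charges of $\CC\bt\DD$ equal $1$.\qed
\end{cor}

\begin{rmk}\label{rmk:29}
In Theorem \ref{thm:unitary} one cannot ask that $\sqrt{\FPdim(\DD)}$ lie in the field through which $f$ factors, even if $\DD$ may be any modular category. Let $K$ be the real subfield of $\BQ(e^{2\pi i/29})$, and suppose that $\sqrt{\FPdim(\DD)}\in K$. This number generates a Galois stable ideal by \cite[Thm.~1.2]{Ost}. So it is a unit, times a positive integer, times a power of the totally positive number $2-2\cos(2\pi/29)$. Its signature is thus the signature of a unit. It is classical that the units of $K$ have signature rank $11$, while $[K:\BQ]=14$.
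\end{rmk}

\subsection{Classes of order two}
Let $b$ be even, write $n=4b=2^jm$ with $m$ odd, and put $c=8m+1$ as before. Choose $\kappa\in\Gal(\bar\BQ/\BQ)$ that raises the $4n$-th roots of unity to the power $c$. For $\tau\in\Gal(\bar\BQ/\BQ)$ define
\[
w(b,\tau)=\bigl[\BB_b^{\,\tau\kappa}\bigr]\cdot\bigl[\BB_b^{\,\tau\kappa^{-1}}\bigr]^{-1}\in\Wm .
\]
Let $H$ be the subgroup of $\Wm$ generated by all these classes.

\begin{thm}\label{thm:torsion}
Every $w\in H$ satisfies $w^2=[\Vs]$. The signature $\e$ vanishes on $H$, and $\e'$ maps $H$ onto $\Sigma$.
\end{thm}

\begin{proof}
By \eqref{eq:square}, we have $w(b,\tau)^2=[\II_b^{\,\tau\kappa}]\,[\II_b^{\,\tau\kappa^{-1}}]^{-1}$. A braided Ising category is determined by a primitive $16$th root of unity, on which the Galois group acts in the natural way \cite[App.~B]{DGNO}. Since $c^2\equiv1\pmod{16}$, the two conjugates of $\II_b$ are equivalent. Hence $w(b,\tau)^2=[\Vs]$.

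The vanishing of $\e$ on $H$ follows from \eqref{eq:conj}. Suppose that $\tau$ restricts to $\sigma_u$. By \eqref{eq:conj} and Lemmas \ref{lem:B} and \ref{lem:G}, the function $\e'(w(b,\tau))$ differs by a constant from
\[
t\longmapsto F_n(cut)+F_n(c^{-1}ut)=G_n(ut).
\]
So Proposition \ref{prop:G} shows that $\e'(H)$ and the constants span $\FF$. Since $\e'(H)\subset\Sigma$, and $\Sigma$ contains no nonzero constant, we get $\e'(H)=\Sigma$.
\end{proof}

\begin{cor}
The homomorphism $(\e,\e'):\Wm\to\Sigma\times\Sigma$ is surjective. There is a subgroup $H_0\subset H$, isomorphic to $\Sigma$ under $\e'$, such that
\[
\Wm=\ker(\e')\times H_0\qquad\text{and}\qquad H_0\cap\Wpu=\{[\Vs]\}.
\]
\end{cor}

\begin{proof}
Theorem \ref{thm:unitary} gives all pairs $(f,f)$, and Theorem \ref{thm:torsion} gives all pairs $(0,f)$. The map $\e':H\to\Sigma$ is a surjection of $\BF_2$-vector spaces, so it has a linear section. Let $H_0$ be the image of such a section. Then $\Wm=\ker(\e')\times H_0$. On $H_0\cap\Wpu$ we have $\e'=\e=0$, so this intersection is trivial.
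\end{proof}

In particular, $H_0$ is a group of infinite rank consisting of square roots of $[\Vs]$, and it is independent of the unitary torsion classes constructed in \cite{NRWZ,RRW}.

\section{An order two Witt class with trivial higher central charges}\label{sec:kernel}

Higher central charges do not detect all pointed Witt classes (cf.~\cite{KKOSS}). We now show that they also miss unitary torsion classes that are not of pointed or Ising origin. Let $\II$ be an Ising category, and let $\Sem=\fsl(2)_1$.

Let $\DD_4$ be the category of local modules over the regular algebra of the Tannakian subcategory $\operatorname{Rep}(\BZ/2\BZ\times\BZ/2\BZ)\subset\fso(8)_8$. It is shown in \cite[Secs.~3 and 6]{RRW} that $\DD_4$ is simple and completely anisotropic, and that $[\DD_4]^2=[\Vs]$. It has $\dim(\DD_4)=\dim(\fso(8)_8)/16$ and $\xi_1(\DD_4)=1$.

The nontrivial invertible object of $\fsp(6)_3$ has twist $i$. Hence $\fsp(6)_3\simeq\Sem\bt\PP$ for a unitary modular category $\PP$.

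\begin{lem}\label{lem:P}
We have $[\PP]^2=[\Vs]$, $\xi_1(\PP)=1$ and $\e_\PP=\e_{\DD_4}$. Moreover $\dim(\PP)<\dim(\DD_4)$.
\end{lem}

\begin{proof}
The conformal embedding $\fsp(6)_3\times\fsp(6)_3\subset\fso(36)_1$ gives $[\fsp(6)_3]^2=[\fso(36)_1]=[\Sem]^2$, so $[\PP]^2=[\Vs]$. By \eqref{eq:dim} we have $\xi_1(\fsp(6)_3)=\exp(2\pi i\cdot9/8)=\xi_1(\Sem)$, so $\xi_1(\PP)=1$.

Put $x_d=2\sin(\pi d/14)$. For $\fsp(6)_3$ we have $n=7$ and $|P/nQ^\vee|=14^3$. The long positive roots contribute $x_2x_4x_6=\sqrt7$ to \eqref{eq:dim}, and the short ones contribute $x_1^2x_2x_3x_4x_5$. For $\fso(8)_8$ we have $n=14$ and $|P/nQ^\vee|=4\cdot14^4$, and there are $4,3,3,1,1$ positive roots of heights $1,\dots,5$. Therefore
\[
\sqrt{\dim(\PP)}=\frac{14}{x_1^2x_2x_3x_4x_5}\approx23.2,\qquad
\sqrt{\dim(\DD_4)}=\frac{98}{x_1^4x_2^3x_3^3x_4x_5}\approx699.8 .
\]
Their ratio is $7/(x_1x_2x_3)^2$, which is totally positive.
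\end{proof}

\begin{thm}
The unitary modular category $\PP\bt\DD_4$ has Witt order $2$, and all its higher central charges equal $1$. Its Witt class does not lie in $\langle\Wpt,[\II]\rangle$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:P} and \eqref{eq:hcc}, only the last assertion remains to be proved. Suppose that it fails. Then $[\PP]=[\DD_4\bt\EE]$ for some weakly integral non-degenerate category $\EE$. Passing to local modules preserves both the Witt class and weak integrality, so we may assume that $\EE$ is completely anisotropic.

By \cite[Thm.~3.6]{DNO}, a nontrivial connected \'etale algebra in a product of two completely anisotropic categories yields an equivalence between nontrivial fusion subcategories of the two factors. The category $\DD_4$ is simple and not weakly integral, so there is no such equivalence here. Thus $\DD_4\bt\EE$ is completely anisotropic.

A Witt class has a unique completely anisotropic representative \cite[Thm.~5.13]{DMNO}. For the class $[\PP]$, it is the category of local modules over a maximal connected \'etale algebra in $\PP$. Hence $\FPdim(\DD_4\bt\EE)\le\FPdim(\PP)$, which contradicts Lemma \ref{lem:P}.
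\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} B.~Bakalov and A.~Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, University Lecture Series 21, Amer. Math. Soc., 2001.

\bibitem{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013), 135--177.

\bibitem{DNO} A.~Davydov, D.~Nikshych and V.~Ostrik, \emph{On the structure of the Witt group of braided fusion categories}, Selecta Math. 19 (2013), 237--269.

\bibitem{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{On braided fusion categories I}, Selecta Math. 16 (2010), 1--119.

\bibitem{DDK} D.~S.~Dummit, E.~P.~Dummit and H.~Kisilevsky, \emph{Signature ranks of units in cyclotomic extensions of abelian number fields}, arXiv:1809.02185.

\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005), 581--642.

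\bibitem{FW} B.~Ferrero and L.~C.~Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. 109 (1979), 377--395.

\bibitem{KKOSS} J.~Kaidi, Z.~Komargodski, K.~Ohmori, S.~Seifnashri and S.-H.~Shao, \emph{Higher central charges and topological boundaries in $2+1$-dimensional TQFTs}, SciPost Phys. 13 (2022), 067.

\bibitem{NRWZ} S.-H.~Ng, E.~C.~Rowell, Y.~Wang and Q.~Zhang, \emph{Higher central charges and Witt groups}, Adv. Math. 404 (2022), 108388; arXiv:2002.03570.

\bibitem{NSW} S.-H.~Ng, A.~Schopieray and Y.~Wang, \emph{Higher Gauss sums of modular categories}, Selecta Math. 25 (2019), no.~53.

\bibitem{Ost} V.~Ostrik, \emph{On formal codegrees of fusion categories}, Math. Res. Lett. 16 (2009), 895--901.

\bibitem{RRW} E.~C.~Rowell, Y.~Ruan and Y.~Wang, \emph{The Witt classes of $\fso(2r)_{2r}$}, arXiv:2107.06746.

\bibitem{Sin} W.~Sinnott, \emph{On the $\mu$-invariant of the $\Gamma$-transform of a rational function}, Invent. Math. 75 (1984), 273--282.

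\bibitem{Was} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}

\end{document}
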